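\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\pD}{\partial_D M}
\newcommand{\pN}{\partial_N M}
\newcommand{\hM}{\widehat M}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\maC}{\mathcal C}
\newcommand{\maD}{\mathcal D}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title[Well-posedness of the Laplacian: a short proof]{A short proof of
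the well-posedness of the Laplacian on manifolds with boundary and
bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a manifold with boundary and bounded geometry. Ammann,
Gro\ss e, and Nistor proved that the Laplacian with mixed
Dirichlet--Neumann conditions is self-adjoint on its natural domain in
$H^2(M)$, and that it is invertible in the whole Sobolev scale when $M$
has finite width. We give a short, coordinate-free proof. The
Poincar\'e inequality comes from one application of Liouville's theorem
on the geodesic flow. The elliptic estimate of each order comes from one
application of the divergence theorem, for both boundary conditions at
once. We need no cut locus, no volume comparison, no uniform atlas, and
no uniform partition of unity. The proof also shows that the assumptions
on the injectivity radius can be dropped.
\end{abstract}

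\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta := d^*d \ge 0$ be the Laplacian of a Riemannian manifold
$(M,g)$ of dimension $m$ with smooth boundary. Solving $\Delta u = f$ in
Sobolev spaces takes a Poincar\'e inequality and an elliptic estimate,
and both may fail if $M$ is not compact. Ammann, Gro\ss e, and Nistor
\cite{AGN1} established them for manifolds with bounded geometry and
finite width. This note gives a positive answer to the following
question:
\begin{quotation}
``Can both inequalities be obtained directly from the curvature bounds,
without cutting $M$ into pieces?''
\end{quotation}

We first recall the statements. Throughout, $\pa M = \pD \amalg \pN$ is
a partition into two open, possibly empty, subsets, and $\nu$ is the
outer unit normal. The manifold $M$ may have any number of components.
Bounded geometry is recalled in Definition~\ref{def.bg}; \emph{finite
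width} means that, in addition, $\dist(\cdot,\pD)$ is bounded on $M$.

\begin{theorem}[Poincar\'e inequality]\label{thm.poincare}
Let $(M,\pD)$ have finite width and let $1 \le p \le \infty$. Then there
is $C < \infty$ such that every $f \in W^{1,p}_{\loc}(M)$ satisfies
\begin{equation*}
 \|f\|_{L^p(M)} \le C\big(\|f\|_{L^p(\pD)} + \|df\|_{L^p(M)}\big).
\end{equation*}
\end{theorem}

Let $H^1_D(M)$ consist of the functions in $H^1(M)$ that vanish on
$\pD$. We write $c_{M,\pD}$ for the least $c$ such that
$\|f\|_{L^2} \le c\|df\|_{L^2}$ on $H^1_D(M)$, and $c_{M,\pD} = \infty$
if there is no such $c$. The main theorem is the following.

\begin{theorem}\label{thm.main}
Let $M$ be a manifold with boundary and bounded geometry. On the domain
\begin{equation*}
 \maD(\Delta) := \{u \in H^2(M) \mid u|_{\pD} = 0,\
 \pa_\nu u|_{\pN} = 0\},
\end{equation*}
the operator $\Delta$ is self-adjoint in $L^2(M)$, and the bottom of its
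spectrum $\sigma(\Delta)$ is $c_{M,\pD}^{-2}$. For every integer
$k \ge 1$ and every $\lambda \in \CC \setminus \sigma(\Delta)$, the map
\begin{equation*}
 \Delta - \lambda \colon H^{k+1}(M) \cap \maD(\Delta) \to H^{k-1}(M)
\end{equation*}
is an isomorphism. This applies in particular to all real
$\lambda < \gamma := (1 + c_{M,\pD}^2)^{-1}$, and $\gamma > 0$ whenever
$(M,\pD)$ has finite width.
\end{theorem}

These are Theorems~1.1 and~1.2 of \cite{AGN1}, the second of which is
stated there for $\lambda < \gamma$. The versions for $k = 0$ and for
non-zero boundary data are Lemma~\ref{lem.energy} and
Corollary~\ref{cor.data} below.

Let us compare our argument with the earlier ones. In \cite{AGN1},
following Sakurai \cite{Sakurai}, Theorem~\ref{thm.poincare} is proved
along the geodesics normal to $\pD$. This takes a deformation to a
product metric, a Hopf--Rinow theorem with boundary, a study of the cut
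locus, and the Heintze--Karcher inequality. A second proof \cite{AGN3},
which allows more general Dirichlet sets, obtains local inequalities by
compactness and propagates them through a uniform covering. The
regularity part of Theorem~\ref{thm.main} is proved in \cite{AGN1} by
localizing and then passing to limits of the local operators. Gro\ss e
and Nistor \cite{GN} treat much more general problems, also by uniform
Shapiro--Lopatinski conditions and by Nirenberg's method along flows of
vector fields glued together from charts; see also \cite{Schick98}. The
covering proof and all these regularity proofs rest on uniform Fermi
coordinates, and the latter also on the description of Sobolev spaces by
uniform partitions of unity \cite{GS, Schick01}.

We use none of this machinery. After a lemma on the collar of $\pa M$,
the proof has two independent steps.
\begin{enumerate}[(i)]
\item We integrate over \emph{all} geodesics of bounded length that end
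near $\pD$. They need not minimize, and by Liouville's theorem there is
no Jacobian to estimate. A conformal factor placed \emph{outside} $M$
keeps these geodesics close to $M$.
\item We write down a one-form that annihilates $\nu$ and whose
divergence controls $|\nabla^{k+1}u|^2$, up to the data and lower order
terms. Then we integrate it.
\end{enumerate}
From elliptic theory we take only the textbook fact that weak solutions
with smooth data are smooth. This is a local statement without
constants. Every uniform estimate needed for the two theorems is proved
below.

Both steps have classical roots. Bounding Dirichlet eigenvalues by
averages over lines or geodesics is a method of Davies, of Croke and
Derdzi\'nski \cite{CD}, and of Donnelly; see \cite[Section~2]{Davies}.
Conformal factors depending on the distance to a Neumann boundary were
used by Wang \cite{Wang}, in order to make that boundary convex. For
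$k=1$, step (ii) is a form of the Bochner--Reilly identity
\cite{Reilly}. When $\pa M = \emptyset$, global estimates by integration
by parts are well known \cite{GP, Salomonsen}. The idea of treating
tangential derivatives first and recovering the others from the equation
is Nirenberg's \cite{Nirenberg}, and \cite[Section~7]{GN} is the closest
earlier use of it in our setting. The cut-off functions are Gaffney's
\cite{Gaffney}. What this note adds is the exterior barrier in (i), the
one-form \eqref{eq.zeta} in (ii), and the observation that these suffice.

Section~\ref{sec.geometry} contains the definitions and the collar
lemma. Theorem~\ref{thm.poincare} is proved in
Section~\ref{sec.poincare}, and Theorem~\ref{thm.main} in
Section~\ref{sec.laplace}.

\section{Bounded geometry and the collar}\label{sec.geometry}

\subsection{Definitions and classical tools}
A tensor field is \emph{totally bounded} if it is bounded and so is each
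of its covariant derivatives. The following is the content of
\cite[Definitions~2.4 and~2.5]{AGN1}.

\begin{definition}\label{def.bg}
We call $M$ a \emph{manifold with boundary and bounded geometry} if it
is isometrically embedded, as a closed subset, in a complete Riemannian
manifold $(\hM,g)$ without boundary and of the same dimension, such
that:
\begin{enumerate}
\item[(B)] the curvature $\Rm$ of $\hM$ and the second fundamental form
$\II$ of $\pa M$ are totally bounded on $\hM$ and on $\pa M$,
respectively;
\item[(N)] the map $\exp^\perp(y,t) := \exp_y(t\nu_y)$ is injective on
$\pa M \times (-\delta,\delta)$ for some $0 < \delta \le 1$;
\item[(I)] $\hM$ and $\pa M$ have positive injectivity radius.
\end{enumerate}
\end{definition}

That $M$ is closed in $\hM$ expresses its completeness, which is
understood in \cite{AGN1} (see the comment after Definition~2.5 there).
\emph{Condition \textup{(I)} is not used in the proofs of
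Theorems~\ref{thm.poincare} and~\ref{thm.main}.}

We use the pointwise norms $|u|_k^2 := \sum_{j \le k}|\nabla^j u|^2$.
The space $H^k(M)$ consists of the $u \in H^k_{\loc}(M)$ with
$\|u\|_{H^k}^2 := \int_M |u|_k^2 < \infty$. ``Smooth'' always means
smooth up to the boundary. Constants $C$ may change from line to line,
but never depend on the point, the connected component, or the functions
involved. Integral inequalities may therefore be proved on each
component and then summed. On the component of $M$ containing $x_0$, the
functions
\begin{equation}\label{eq.cutoff}
 \eta_j := \min\big\{1,\ (j - \dist_{\hM}(x_0,\cdot))_+\big\}
\end{equation}
have compact support, satisfy $|d\eta_j| \le 1$, and increase to $1$.

We shall use three classical results. None of them involves bounded
geometry.
\begin{enumerate}
\item[(L)] \emph{Liouville's theorem} \cite[Chapter~VII]{Chavel}. The
geodesic flow of a complete manifold $Y$ without boundary preserves the
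measure $\mu$ on $TY$ given by Lebesgue measure on the fibers and
Riemannian volume on the base.
\item[(M)] \emph{The Meyers--Serrin theorem} \cite{MS}. If $p < \infty$
and $f \in W^{j,p}_{\loc}$ on a second countable Riemannian manifold,
with or without boundary, then there are smooth $f_i$ with
$\|f - f_i\|_{W^{j,p}} \to 0$.
\item[(S)] \emph{Smoothness of weak solutions} \cite[Theorems~4.16
and~4.18]{McLean}. If $f$ and $h$ are smooth on $M$, then a weak
solution $u \in H^1_{\loc}(M)$ of
\begin{equation}\label{eq.bvp}
 (\Delta - \lambda)u = f, \qquad u = 0 \text{ on } \pD, \qquad
 \pa_\nu u = h \text{ on } \pN
\end{equation}
is smooth, and hence is a classical solution.
\end{enumerate}

\subsection{The collar}
The next lemma is standard (compare \cite{Schick01}). We include a proof
without coordinates.

\begin{lemma}\label{lem.collar}
After decreasing $\delta$, the map $\exp^\perp$ identifies
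$\pa M \times (-\delta,\delta)$ with an open set $\maC \subset \hM$ on
which:
\begin{enumerate}[(i)]
\item $g = dt^2 + g_t$ with $\frac14 g_0 \le g_t \le 4g_0$;
\item the vector field $n := \pa_t$ is totally bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w \in T\pa M$, the field $J(t) := d\exp^\perp(w,0)$ is a Jacobi
field orthogonal to the normal geodesic, with $J(0) = w$ and
$J'(0) = \nabla_w\nu$. By (B) and Gronwall's lemma, $|J'| \le C|w|$ for
$|t| \le 1$. So $\frac12|w| \le |J| \le 2|w|$ for $|t| < \delta$, if
$\delta$ is small. Thus $\exp^\perp$ is an injective local
diffeomorphism and (i) holds. Moreover, $S := \nabla n$ is bounded,
because $Sn = 0$ and $SJ = J'$.

Suppose that $S, \dots, \nabla^{j-1}S$ are bounded on $\maC$, where
$j \ge 1$. Apply $\nabla^i$ to the Riccati equation
$\nabla_n S = -S^2 - \Rm(\cdot,n)n$. The Leibniz rule and the Ricci
identity give
\begin{equation}\label{eq.riccati}
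 |\nabla_n \nabla^i S| \le C\big(1 + |\nabla^i S|\big),
 \qquad 0 \le i \le j.
\end{equation}
By the case $i = j$ and Gronwall's lemma, it is enough to bound
$\nabla^j S$ at $t = 0$. Permuting its $j$ differentiation slots changes
$\nabla^j S$ by a bounded tensor, again by the Ricci identity. Hence the
case $i = j-1$ bounds all components with $n$ in one of these slots.
Along $\pa M$, the tensor $S$ is $\pm\II$, extended by zero in the
normal direction. By the Gauss and Weingarten formulas, the components
with $j$ tangential differentiation slots therefore differ from those of
$\pm(\nabla^{\pa M})^j\II$ by a polynomial in
$n, S, \dots, \nabla^{j-1}S$. They are bounded too, and (ii) follows by
induction.
\end{proof}

Since $\hM$ is complete and $\pa M$ is closed in it, the sets
$\{|t| \le s\}$, $s < \delta$, are closed in $\hM$. A segment
$\{y\} \times (-\delta,\delta)$ meets $\pa M$ only at $t=0$, so
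$M \cap \maC = \{t \le 0\}$. Fix
$\chi \in C^\infty_c((-\delta,\delta))$ with $0 \le \chi \le 1$ and
$\chi(0) = 1$, and extend $N := \chi(t)n$ by zero. Then
\begin{equation}\label{eq.N}
 N \text{ is totally bounded}, \qquad |N| \le 1, \qquad
 N = \nu \text{ on } \pa M.
\end{equation}

\section{The Poincar\'e inequality}\label{sec.poincare}

\subsection{Idea of the proof}
Aim a geodesic from $x \in M$ at a point of $\pD$. As the curvature and
the length are bounded, all initial velocities in a ball of fixed radius
still lead into the collar of $\pD$. We compare $f(x)$ with the values
at these endpoints and average. The obstacle is that geodesics may leave
$M$ on the way. We let them do so: we reflect $f$ into the outer collar,
and we make that collar too long to be crossed.

\subsection{Averaging over geodesics}

\begin{proposition}\label{prop.average}
Let $Y$ be a complete $m$-dimensional Riemannian manifold without
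boundary and with bounded curvature. Let $E \subset Y$ be measurable,
let $O \subset \Omega \subset Y$ be open, and let $R > 0$ and
$0 < \delta \le 1$. Assume that, for every $x \in E$,
\begin{equation}\label{eq.balls}
 B(x,R+1) \subset \Omega \qquad\text{and}\qquad
 B(y,\delta) \subset O \ \text{ for some } y \in B(x,R).
\end{equation}
Then, for $1 \le p < \infty$ and $f \in W^{1,p}_{\loc}(\Omega)$,
\begin{equation*}
 \|f\|_{L^p(E)} \le C\big(\|f\|_{L^p(O)} + \|df\|_{L^p(\Omega)}\big).
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $Y$ is connected and, by (M), that $f$ is smooth. Put
$r := R+1$ and $e_s(v) := \exp_x(sv)$ for $v \in T_xY$, and let
\begin{equation*}
 G := \{v \in TY|_E \ \mid\ |v| < r,\ e_1(v) \in O\}.
\end{equation*}
By the Jacobi equation and Gronwall's lemma, $\exp_x$ is $L$-Lipschitz
on $\{|v| < r\}$, with $L \ge 1$ independent of $x$. For $x \in E$ and
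$y$ as in \eqref{eq.balls}, completeness gives $v_0 \in T_xY$ with
$|v_0| < R$ and $\exp_x v_0 = y$. Then $G \cap T_xY$ contains the ball
of radius $\delta/L$ about $v_0$. If $\omega$ is the volume of the unit
ball of $\RR^m$, we get
\begin{equation}\label{eq.lower}
 \omega(\delta/L)^m \int_E |f|^p \le \int_G |f \circ e_0|^p\, d\mu.
\end{equation}
The geodesic flow preserves $|v|$. So (L) gives, for every $s$ and every
measurable $\phi \ge 0$,
\begin{equation}\label{eq.upper}
 \int_G \phi \circ e_s\, d\mu
 \le \int_{\{|v| < r\}} \phi \circ e_s\, d\mu
 = \omega r^m \int_Y \phi.
\end{equation}
On $G$, the maps $e_s$, $0 \le s \le 1$, take values in $\Omega$, and
\begin{equation*}
 |f| \circ e_0 \le (1_O|f|) \circ e_1
 + r\int_0^1 (1_\Omega |df|) \circ e_s\, ds.
\end{equation*}
Take norms in $L^p(G,\mu)$. By Minkowski's inequality, \eqref{eq.lower},
and \eqref{eq.upper},
\begin{equation*}
 \|f\|_{L^p(E)} \le (rL/\delta)^{m/p}
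 \big(\|f\|_{L^p(O)} + r\|df\|_{L^p(\Omega)}\big). \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of the Poincar\'e inequality}

\begin{proof}[Proof of Theorem~\ref{thm.poincare}]
Choose $R$ such that each point of $M$ is joined to $\pD$ by a path in
$M$ of length less than $R$. If $p = \infty$, then $f$ is locally
Lipschitz and changes by at most $R\|df\|_{L^\infty}$ along such a path,
which proves the claim. Let now $p < \infty$, and put
\begin{equation*}
 E := M, \qquad \Omega := M \cup \maC, \qquad
 O := \pD \times (-\delta,\delta).
\end{equation*}
Extend $f$ to an element of $W^{1,p}_{\loc}(\Omega)$ by
$f(y,t) := f(y,-t)$ for $t > 0$. Almost everywhere on $O$ we have
$|f(y,t)| \le |f(y,0)| + \int_{-\delta}^0 |df|(y,s)\,ds$. Hence
Lemma~\ref{lem.collar}(i) gives
\begin{equation}\label{eq.reflect}
\begin{aligned}
 \|df\|_{L^p(\Omega)} &\le C\|df\|_{L^p(M)},\\
 \|f\|_{L^p(O)} &\le C\big(\|f\|_{L^p(\pD)} + \|df\|_{L^p(M)}\big).
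\end{aligned}
\end{equation}

Choose $0 \le \psi \in C^\infty_c((0,\delta/2))$ with
$\int_0^{\delta/2} e^{\psi(t)}\,dt > R+1$. Extend $\psi(t)$ by zero to
$\hM$ and set
\begin{equation*}
 \tilde g := e^{2\psi(t)} g.
\end{equation*}
Then $g \le \tilde g \le Cg$, so $\tilde g$ is complete, and
$\tilde g = g$ on $M$. The curvature of $\tilde g$ is bounded, since
$\psi(t)$ has bounded gradient and Hessian by Lemma~\ref{lem.collar}.

Let us check \eqref{eq.balls} in $Y := (\hM,\tilde g)$. A path that
starts in $M$ and leaves $\Omega$ runs through the collar from $t = 0$
to $t = \delta/2$, so its $\tilde g$-length exceeds $R+1$. Every
$x \in M$ is at $\tilde g$-distance less than $R$ from some $y \in \pD$,
and a path from $y$ that leaves $O$ has length at least $\delta$. Thus
Proposition~\ref{prop.average} applies. The norms defined by $g$ and
$\tilde g$ are equivalent, so \eqref{eq.reflect} completes the proof.
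\end{proof}

\section{Invertibility of the Laplacian}\label{sec.laplace}

In this section $M$ has bounded geometry, but its width may be infinite.
The geometry enters only through the bounds on the curvature, the
cut-offs \eqref{eq.cutoff}, and the vector field \eqref{eq.N}.

\subsection{The energy space}
Let $v \in H^1(M)$. Applying the divergence theorem to $\eta_j^2|v|^2N$
and letting $j \to \infty$, we obtain
\begin{equation}\label{eq.trace}
 \|v\|_{L^2(\pa M)} \le C\|v\|_{H^1}.
\end{equation}
In particular, $V := H^1_D(M)$ is closed in $H^1(M)$. For
$u \in H^2(M)$, the normal derivative $\pa_\nu u$ is the trace of
$Nu \in H^1(M)$. Green's formula
\begin{equation}\label{eq.green}
 (du,dv) = (\Delta u, v) + \int_{\pN} \pa_\nu u\, \bar v,
 \qquad u \in H^2(M),\ v \in V,
\end{equation}
holds for $\eta_j v$, and hence for $v$, because $\eta_j v \to v$ in
$H^1$ on each component.

Let $A$ be the self-adjoint operator in $L^2(M)$ associated with the
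closed, densely defined form $(du,dv)$ on $V$. Let $V^*$ be the
conjugate dual of $V$.

\begin{lemma}\label{lem.energy}
We have $\min\sigma(A) = c_{M,\pD}^{-2}$. If $\lambda \notin \sigma(A)$,
then the map $u \mapsto (du, d\,\cdot) - \lambda(u,\cdot)$ is an
isomorphism $V \to V^*$.
\end{lemma}

\begin{proof}
The first claim is the Rayleigh principle. The operator $(1+A)^{1/2}$
defines isometric isomorphisms $V \to L^2(M) \to V^*$. They turn our map
into $(A-\lambda)(1+A)^{-1}$, which is bounded and invertible on
$L^2(M)$ by the spectral theorem.
\end{proof}

\subsection{Higher regularity}
Define a symmetric, totally bounded endomorphism $P$ of $TM$ and a
derivative $D$ on covariant tensors by
\begin{equation*}
 PX := X - \langle N,X\rangle N, \qquad
 (DT)(X,\dots) := (\nabla_{PX}T)(\dots).
\end{equation*}
At the boundary, $P$ is the orthogonal projection onto $T\pa M$.
Consequently, \emph{if a smooth function $v$ vanishes on $\pD$ or on
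$\pN$, then $D^kv$ vanishes there too}. On tensors we let
$\Delta := -\tr\nabla^2$, where $\tr$ contracts the first two slots.

By an \emph{operator of order $j$} we mean a sum
$\sum_{i \le j} a_i\nabla^i$ with totally bounded coefficients $a_i$. By
the Leibniz rule, orders add under composition.

\begin{lemma}\label{lem.pointwise}
Let $k \ge 1$. On functions, the commutators $[\nabla_N,D^k]$ and
$[\Delta,D^k]$ are operators of order $k$ and $k+1$, respectively.
Moreover, every smooth function $u$ satisfies the pointwise inequality
\begin{equation}\label{eq.pointwise}
 |u|_{k+1} \le C\big(|\nabla D^k u| + |\Delta u|_{k-1} + |u|_k\big).
\end{equation}
\end{lemma}

\begin{proof}
Modulo operators of lower order, $D^ku$ equals
$(\nabla^ku)(P\cdot,\dots,P\cdot)$, by the Leibniz rule, and each
$\nabla^ju$ is symmetric, by the Ricci identity and (B). So the leading
terms cancel in both commutators.

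Let $Q$ be the symmetrization of $\nabla^{k+1}u$. For the same reasons,
up to errors bounded by $C|u|_k$, we have
\begin{equation*}
 \nabla^{k+1}u = Q, \qquad
 \nabla D^ku = Q(\cdot,P\cdot,\dots,P\cdot), \qquad
 \nabla^{k-1}\Delta u = -\tr Q.
\end{equation*}
It remains to bound from below the linear map
\begin{equation*}
 Q \mapsto \big(Q(\cdot,P\cdot,\dots,P\cdot),\ \tr Q\big)
\end{equation*}
on symmetric $(k+1)$-tensors over $\RR^m$. This map depends continuously
on a vector $N$ in the closed unit ball, so it suffices to show that it
is injective for each such $N$. If $|N| < 1$, this is clear, as $P$ is
invertible. If $|N| = 1$, take an orthonormal basis whose $m$-th vector
is $N$, and let $Q$ be in the kernel. The components of $Q$ with at most
one index equal to $m$ vanish. The relation
$Q_{mm\alpha} = -\sum_{i<m}Q_{ii\alpha}$ then gives $Q = 0$, by
induction on the number of such indices.
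\end{proof}

The next proposition is the heart of the proof. Its left-hand side is
not assumed to be finite.

\begin{proposition}\label{prop.estimate}
Let $k \ge 1$, and let $u$ and $h$ be smooth functions on $M$ such that
$u = 0$ on $\pD$ and $\pa_\nu u = h$ on $\pN$. Then
\begin{equation*}
 \|u\|_{H^{k+1}} \le C\big(\|\Delta u\|_{H^{k-1}} + \|h\|_{H^k}
 + \|u\|_{H^k}\big).
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $M$ is connected, that $u$ and $h$ are real, and that
\begin{equation*}
 b := |\Delta u|_{k-1} + |h|_k + |u|_k
\end{equation*}
is in $L^2(M)$. Consider the tensors
\begin{equation*}
 T := D^ku, \qquad W := [\nabla_N,D^k]u + D^kh, \qquad
 F := D^{k-1}(\Delta u + Nh),
\end{equation*}
which are bounded by $Cb$ by Lemma~\ref{lem.pointwise}, and the one-form
\begin{equation}\label{eq.zeta}
 \zeta(X) := \big\langle \nabla_XT - \langle N,X\rangle W,\ T\big\rangle
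 + \big\langle F,\ T(PX,\dots)\big\rangle.
\end{equation}

We first look at the boundary. There $N = \nu$ and $P\nu = 0$, while
$\nabla_NT - W = D^k(Nu - h)$. Therefore
\begin{equation}\label{eq.flux}
 \zeta(\nu) = \big\langle D^k(Nu-h),\ D^ku\big\rangle = 0,
\end{equation}
because the first factor vanishes on $\pN$ and the second on $\pD$.

Next we compute the divergence. Let $(E_i)$ be an orthonormal frame.
Since $P$ is symmetric,
$\sum_i\langle\nabla_{E_i}F, T(PE_i,\dots)\rangle = \langle DF,T\rangle$.
Thus
\begin{align*}
 \dive\zeta = {}& |\nabla T|^2
   - \langle \Delta T + \nabla_NW - DF,\ T\rangle \\
 & - \langle W,\ \nabla_NT + (\dive N)T\rangle
   + \big\langle F,\ \tr\nabla\big(T(P\cdot,\dots)\big)\big\rangle.
\end{align*}
The second line is bounded by $Cb(|\nabla T| + b)$. In the first line,
the terms of highest order cancel:
\begin{equation*}
 \Delta T + \nabla_NW - DF
 = [\Delta,D^k]u + \nabla_N[\nabla_N,D^k]u + [\nabla_N,D^k]h.
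\end{equation*}
By Lemma~\ref{lem.pointwise}, this tensor is bounded by
$C(|u|_{k+1} + |h|_k) \le C(|\nabla T| + b)$. Altogether,
\begin{equation}\label{eq.div}
 |\zeta| + \big|\dive\zeta - |\nabla T|^2\big|
 \le Cb\,(|\nabla T| + b).
\end{equation}

By \eqref{eq.flux} and the divergence theorem,
$\int_M\dive(\eta_j^2\zeta) = 0$. Since $0 \le \eta_j \le 1$ and
$|d\eta_j| \le 1$, inequality \eqref{eq.div} gives
\begin{equation*}
 \int_M \eta_j^2|\nabla T|^2
 \le C\int_M \eta_j\, b\,(|\nabla T| + b)
 \le \frac12\int_M \eta_j^2|\nabla T|^2 + C\int_M b^2.
\end{equation*}
We absorb the first term on the right and let $j \to \infty$, which
yields $\|\nabla T\|_{L^2} \le C\|b\|_{L^2}$. The claim now follows from
\eqref{eq.pointwise}.
\end{proof}

\subsection{The mixed boundary value problem}

\begin{theorem}\label{thm.solve}
Let $\lambda \notin \sigma(A)$, $k \ge 1$, $f \in H^{k-1}(M)$, and
$h \in H^k(M)$. Then problem \eqref{eq.bvp} has exactly one solution
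$u \in H^2(M)$. It is the weak solution, and it satisfies
\begin{equation}\label{eq.final}
 \|u\|_{H^{k+1}} \le C\big(\|f\|_{H^{k-1}} + \|h\|_{H^k}\big).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.energy} and \eqref{eq.trace}, there is a unique weak
solution, that is, a unique $u \in V$ with
\begin{equation*}
 (du,dv) - \lambda(u,v) = (f,v) + \int_{\pN} h\bar v
 \qquad\text{for all } v \in V,
\end{equation*}
and $\|u\|_{H^1} \le C(\|f\|_{L^2} + \|h\|_{H^1})$. By \eqref{eq.green},
any solution in $H^2(M)$ is equal to it.

If $f$ and $h$ are smooth, then $u$ is a smooth solution of
\eqref{eq.bvp}, by (S). As $\Delta u = f + \lambda u$, we obtain
\eqref{eq.final} by applying Proposition~\ref{prop.estimate} with the
orders $1,\dots,k$ in turn. In general, use (M) to approximate $(f,h)$
in $H^{k-1} \oplus H^k$ by smooth data. The corresponding solutions
converge to $u$ in $H^1$ and form a Cauchy sequence in $H^{k+1}$. So
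\eqref{eq.final} passes to the limit, and so does \eqref{eq.bvp}, in
view of \eqref{eq.trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By \eqref{eq.green}, the operator $A$ extends $\Delta|_{\maD(\Delta)}$.
Its domain $(A+1)^{-1}L^2(M)$ is contained in $\maD(\Delta)$, by
Theorem~\ref{thm.solve} with $\lambda = -1$, $k = 1$, and $h = 0$. Hence
$\Delta|_{\maD(\Delta)} = A$ is self-adjoint, and
$\min\sigma(\Delta) = c_{M,\pD}^{-2} \ge \gamma$ by
Lemma~\ref{lem.energy}. For $\lambda \notin \sigma(\Delta)$,
Theorem~\ref{thm.solve} with $h = 0$ provides a bounded inverse of the
bounded map
$\Delta - \lambda \colon H^{k+1}(M) \cap \maD(\Delta) \to H^{k-1}(M)$.
Finally, if $(M,\pD)$ has finite width, then $c_{M,\pD} < \infty$ by
Theorem~\ref{thm.poincare}, so $\gamma > 0$.
\end{proof}

In \cite{AGN1}, non-zero boundary data are measured in fractional
Sobolev spaces. To translate Theorem~\ref{thm.solve} into that language,
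and only for this purpose, we use the trace theorem of \cite{GS}: if $M$
has bounded geometry, including (I), then the restriction
$H^j(M) \to H^{j-1/2}(\pa M)$ is bounded and onto for each integer
$j \ge 1$.

\begin{corollary}\label{cor.data}
For $k \ge 1$ and $\lambda \notin \sigma(\Delta)$, in particular for
$\Re\lambda < \gamma$, the map
$u \mapsto \big((\Delta-\lambda)u,\ u|_{\pD},\ \pa_\nu u|_{\pN}\big)$ is
an isomorphism
\begin{equation*}
 H^{k+1}(M) \to H^{k-1}(M) \oplus H^{k+1/2}(\pD) \oplus H^{k-1/2}(\pN).
\end{equation*}
\end{corollary}

\begin{proof}
The map is bounded by the trace theorem and injective by
Theorem~\ref{thm.solve}. Given $(f,h_0,h_1)$ in the target, choose
$w \in H^{k+1}(M)$ with $w|_{\pD} = h_0$ and $h \in H^k(M)$ with
$h|_{\pN} = h_1$. Solve \eqref{eq.bvp} with the data
$f - (\Delta-\lambda)w$ and $h - Nw$, and add $w$ to the solution. This
proves surjectivity, and the open mapping theorem applies.
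\end{proof}

\begin{remark}
Since (I) was used only in Corollary~\ref{cor.data},
Theorems~\ref{thm.poincare}, \ref{thm.main}, and~\ref{thm.solve} hold
for manifolds that satisfy (B) and (N) but collapse at infinity, for
instance along cusps. For Theorem~\ref{thm.poincare}, no derivatives of
$\Rm$ or $\II$ are needed either. For that theorem, the longer
comparison method has the advantage of requiring only a lower Ricci
bound in place of a bound on $\Rm$; see \cite{AGN1, Sakurai}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGN1} B.~Ammann, N.~Gro\ss e, and V.~Nistor,
\emph{Well-posedness of the Laplacian on manifolds with boundary and
bounded geometry}, Math. Nachr. \textbf{292} (2019), 1213--1237;
arXiv:1611.00281.

\bibitem{AGN3} B.~Ammann, N.~Gro\ss e, and V.~Nistor, \emph{The strong
Legendre condition and the well-posedness of mixed Robin problems on
manifolds with bounded geometry}, arXiv:1810.06926.

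\bibitem{Chavel} I.~Chavel, \emph{Riemannian geometry: a modern
introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem{CD} C.~B. Croke and A.~Derdzi\'nski, \emph{A lower bound for
$\lambda_1$ on manifolds with boundary}, Comment. Math. Helv.
\textbf{62} (1987), 106--121.

\bibitem{Davies} E.~B. Davies, \emph{A review of Hardy inequalities},
arXiv:math/9809159.

\bibitem{Gaffney} M.~P. Gaffney, \emph{A special Stokes's theorem for
complete Riemannian manifolds}, Ann. of Math. (2) \textbf{60} (1954),
140--145.

\bibitem{GN} N.~Gro\ss e and V.~Nistor, \emph{Uniform
Shapiro--Lopatinski conditions and boundary value problems on manifolds
with bounded geometry}, Potential Anal. \textbf{53} (2020), 407--447;
arXiv:1703.07228.

\bibitem{GS} N.~Gro\ss e and C.~Schneider, \emph{Sobolev spaces on
Riemannian manifolds with bounded geometry: general coordinates and
traces}, Math. Nachr. \textbf{286} (2013), 1586--1613; arXiv:1301.2539.

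\bibitem{GP} B.~G\"uneysu and S.~Pigola, \emph{The Calder\'on--Zygmund
inequality and Sobolev spaces on noncompact Riemannian manifolds}, Adv.
Math. \textbf{281} (2015), 353--393; arXiv:1406.0747.

\bibitem{McLean} W.~McLean, \emph{Strongly elliptic systems and boundary
integral equations}, Cambridge University Press, 2000.

\bibitem{MS} N.~G. Meyers and J.~Serrin, \emph{$H = W$}, Proc. Nat.
Acad. Sci. U.S.A. \textbf{51} (1964), 1055--1056.

\bibitem{Nirenberg} L.~Nirenberg, \emph{Remarks on strongly elliptic
partial differential equations}, Comm. Pure Appl. Math. \textbf{8}
(1955), 649--675.

\bibitem{Reilly} R.~C. Reilly, \emph{Applications of the Hessian
operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26}
(1977), 459--472.

\bibitem{Sakurai} Y.~Sakurai, \emph{Rigidity of manifolds with boundary
under a lower Ricci curvature bound}, Osaka J. Math. \textbf{54} (2017),
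85--119.

\bibitem{Salomonsen} G.~Salomonsen, \emph{Equivalence of Sobolev
spaces}, Results Math. \textbf{39} (2001), 115--130.

\bibitem{Schick98} T.~Schick, \emph{Analysis and geometry of
boundary-manifolds of bounded geometry}, arXiv:math/9810107.

\bibitem{Schick01} T.~Schick, \emph{Manifolds with boundary and of
bounded geometry}, Math. Nachr. \textbf{223} (2001), 103--120;
arXiv:math/0001108.

\bibitem{Wang} F.-Y. Wang, \emph{Estimates of the first Neumann
eigenvalue and the log-Sobolev constant on non-convex manifolds}, Math.
Nachr. \textbf{280} (2007), 1431--1439.

\end{thebibliography}

\end{document}
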